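\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}

\title[The $\partial\bar\partial$-lemma on solvmanifolds]
{The $\partial\bar\partial$-lemma on solvmanifolds of arbitrary derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

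\begin{document}

\begin{abstract}
We show that every polycyclic group virtually embeds in the fundamental group of a complex solvmanifold with trivial canonical bundle all of whose finite covers satisfy the $\ddb$-lemma.
In particular, in contrast with Hasegawa's theorems on nilmanifolds and on K\"ahler solvmanifolds, the $\ddb$-lemma puts no bound on the derived length of a solvmanifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(D^{\ast,\ast},\partial,\bar\partial)$ be a bounded double complex of $\C$-vector spaces and put $d=\partial+\bar\partial$.
We say that $D$ satisfies the $\ddb$-lemma if
\[
\ker\partial\cap\ker\bar\partial\cap{\rm im}\,d={\rm im}\,\ddb .
\]
A compact complex manifold $X$ satisfies the $\ddb$-lemma if its double complex $A^{\ast,\ast}(X)$ of smooth forms does.
Then the cohomology of $X$ has a Hodge decomposition and $X$ is formal (\cite{DGMS}).
The K\"ahler condition passes to finite unramified covers, but the $\ddb$-lemma does not, and so we use the following stronger property.

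\begin{definition}
$X$ satisfies the \emph{$\ddb$-lemma on finite covers} if every connected finite unramified cover of $X$, including $X$ itself, satisfies the $\ddb$-lemma.
\end{definition}

By a complex solvmanifold we mean the quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a complex structure induced by a left-invariant one on $G$.
Two structure theorems are classical.

\begin{theorem}[{\cite{H1}, \cite{H2}}]\label{has}
A nilmanifold which satisfies the $\ddb$-lemma is a torus.
A K\"ahler solvmanifold is finitely covered by a complex torus.
\end{theorem}

The second statement fails if the K\"ahler condition is replaced by the $\ddb$-lemma (\cite{K2}, \cite{AK}).
However, the counterexamples are quotients of groups $\C^{k}\ltimes\C^{m}$, and so they are still torus bundles over tori with meta-abelian fundamental groups.
This leaves open whether a weaker structure theorem holds.

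\begin{problem}\label{prob}
Let $X=\Gamma\backslash G$ be a complex solvmanifold which satisfies the $\ddb$-lemma on finite covers.
Is $\Gamma$ virtually meta-abelian?
Is there at least a bound for its virtual derived length, for instance when the canonical bundle of $X$ is trivial?
\end{problem}

In this paper we answer both questions in the negative.
In fact, up to finite index, the subgroups of such groups $\Gamma$ are subject to no condition other than being polycyclic.

\begin{theorem}\label{main}
Let $P$ be a polycyclic-by-finite group and $s$ a positive integer.
Then there is a complex solvmanifold $X=\Gamma\backslash G$ with the following properties.
\begin{enumerate}
\item $X$ satisfies the $\ddb$-lemma on finite covers.
\item The canonical bundle of $X$ is trivialized by a left-invariant holomorphic volume form.
\item A subgroup of finite index in $P$ embeds in $\Gamma$.
\item Every subgroup of finite index in $\Gamma$ has derived length at least $s$.
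\end{enumerate}
\end{theorem}

The manifolds $X$ are flat bundles over complex tori whose fibres are complex parallelizable nilmanifolds.
For bundles of this kind over a very general torus we give a necessary and sufficient condition for the $\ddb$-lemma (Theorem \ref{crit}).
We then verify the $\ddb$-lemma for groups of triangular matrices over suitable number fields.
In Section \ref{ex} we compute all the Hodge numbers of an infinite series of examples.

Following \cite{K3}, a manifold is called hyper-formal if the direct sum of its de Rham complexes with values in all topologically trivial flat line bundles is a formal differential graded algebra.
By \cite[Sections 3 and 5]{K3}, a solvmanifold $\Gamma\backslash G$ is hyper-formal only if $G$ has the form $\R^{a}\ltimes\R^{b}$.
Taking $s=3$ in Theorem \ref{main}, we obtain the following.

\begin{corollary}
There are complex solvmanifolds which satisfy the $\ddb$-lemma on finite covers and have no hyper-formal finite cover.
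\end{corollary}

\begin{remark}
Theorem \ref{main} has no K\"ahler counterpart, since polycyclic and even solvable K\"ahler groups are virtually nilpotent (\cite{AN}, \cite{De}).
\end{remark}

\begin{remark}
Some finite quotients of the Iwasawa manifold satisfy the $\ddb$-lemma (see \cite{ASTT}).
Suspending an automorphism of finite order cannot answer Problem \ref{prob}, because the result is finitely covered by a non-toral nilmanifold.
In symplectic geometry, solvable groups with $2$-step nilradicals and K\"ahler-like cohomology appear in \cite{BG}, and lattices in such groups are constructed in \cite{SY}.
We know of no earlier solvmanifold which satisfies the $\ddb$-lemma on finite covers and whose fundamental group is not virtually meta-abelian.
\end{remark}

\begin{remark}
Several ingredients of the proof are known.
Proposition \ref{model} is a special case of the computations for solvmanifolds of splitting type in \cite{K1} and \cite{AK}; we include a short proof.
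Units of number fields were used to construct non-K\"ahler manifolds in \cite{OT}, and suspensions of automorphisms of infinite order in \cite{Ma}.
Kostant's theorem is combined with Dirichlet's unit theorem in the study of the boundary cohomology of arithmetic groups (see \cite{Ha}).
The new point is the choice of the field and of the complex structure in Section \ref{units}.
It forces an acyclic weight which occurs in a holomorphic factor of a monodromy-invariant form to occur in an anti-holomorphic factor as well.
\end{remark}

\begin{remark}
Problem \ref{prob} is the structural part of the problem of classifying the solvmanifolds which satisfy the $\ddb$-lemma; we do not know of a printed statement of it in this form.
We do not obtain the full classification.
Theorem \ref{crit} gives it only for the class described in Section \ref{susp}.
\end{remark}

\section{Double complexes and the $\ddb$-lemma}

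A direct sum of double complexes satisfies the $\ddb$-lemma if and only if each summand does.
We need three more elementary facts.

\begin{lemma}\label{transfer}
Let $D\to E$ be a morphism of bounded double complexes which induces isomorphisms on $\partial$-cohomology and on $\bar\partial$-cohomology.
Then $D$ satisfies the $\ddb$-lemma if and only if $E$ does.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.17]{DGMS}, the $\ddb$-lemma holds if and only if both spectral sequences of the double complex degenerate at $E_{1}$ and the two induced filtrations on the total cohomology $H^{r}$ are $r$-opposite for every $r$.
The morphism is an isomorphism on both spectral sequences from $E_{1}$ on.
Since the filtrations are finite, it induces an isomorphism of total cohomologies which identifies both filtrations.
\end{proof}

For cochain complexes $Q_{1}$ and $Q_{2}$, we regard $Q_{1}\otimes Q_{2}$ as a double complex in which $\partial$ comes from $Q_{1}$ and $\bar\partial$ comes from $Q_{2}$.

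\begin{lemma}\label{tensor}
Let $Q_{1}$ and $Q_{2}$ be non-zero finite-dimensional complexes.
Then $Q_{1}\otimes Q_{2}$ satisfies the $\ddb$-lemma if and only if either both differentials are zero or both complexes are acyclic.
\end{lemma}

\begin{proof}
Each $Q_{i}$ is a direct sum of one-dimensional complexes, which we call dots, and two-dimensional acyclic complexes, which we call arrows.
The product of two dots has zero differentials.
The product of two arrows has a basis $x,\partial x,\bar\partial x,\ddb x$, and in it $\ker\partial\cap\ker\bar\partial$ is spanned by $\ddb x$.
Both of these satisfy the $\ddb$-lemma.
In the product of a dot and an arrow we have $\ddb=0$ and $0\neq{\rm im}\,d\subset\ker\partial\cap\ker\bar\partial$, so the $\ddb$-lemma fails.
Mixed products are absent exactly when both complexes consist of dots or both consist of arrows.
\end{proof}

\begin{lemma}\label{cover}
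Let $p:X'\to X$ be a finite unramified cover of compact complex manifolds.
Then $h^{i,j}(X)\le h^{i,j}(X')$ for all $i,j$.
If $X'$ satisfies the $\ddb$-lemma, then so does $X$.
\end{lemma}

\begin{proof}
The maps $p^{\ast}$ and $(\deg p)^{-1}p_{\ast}$ exhibit $A^{\ast,\ast}(X)$ as a direct summand of the double complex $A^{\ast,\ast}(X')$.
\end{proof}

\section{Cohomology of suspensions}\label{susp}

In this section we consider the following data.

\begin{assumption}\label{ass}
\
\begin{enumerate}
\item $N$ is a simply connected complex nilpotent Lie group with a lattice $\Lambda$.
\item $V$ is a real vector space of dimension $2k>0$ with a lattice $L$.
\item $\varphi$ is a continuous homomorphism from $V$ to the group of holomorphic automorphisms of $N$, and the induced action on the Lie algebra of $N$ is diagonalizable.
\item $\varphi(l)\Lambda=\Lambda$ for every $l\in L$.
\end{enumerate}
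\end{assumption}

Let $G=N\rtimes V$, with the product $(g,v)(g',v')=(g\,\varphi(v)(g'),v+v')$, and let $\Gamma=\Lambda\rtimes L$.
Choose a linear complex structure $J$ on $V$.
Left translations of $G$ are holomorphic for the product complex structure on $N\times V$.
Hence $X=\Gamma\backslash G$ is a complex solvmanifold.
It is a holomorphic fibre bundle $\pi:X\to B=V/L$ with fibre $F=\Lambda\backslash N$.

Let $C$ be the complex of left-invariant holomorphic forms on $N$.
The double complex of all left-invariant $\C$-valued forms on $N$ is $C\otimes\overline{C}$, in the sense of Lemma \ref{tensor}.
We have a finite decomposition into subcomplexes
\[
C=\bigoplus_{\chi}C_{\chi},\qquad
C_{\chi}=\{\alpha\in C\mid \varphi(l)^{\ast}\alpha=\chi(l)\alpha\ \text{for all}\ l\in L\},
\]
where $\chi$ runs over characters $L\to\C^{\ast}$.
We call $\chi$ a weight if $C_{\chi}\neq0$.

\begin{definition}
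$J$ is \emph{non-resonant} if there are no weights $\chi,\psi$ and no non-zero $\C$-linear form $\ell:(V,J)\to\C$ such that $e^{\ell}=\chi\bar\psi$ on a subgroup of finite index in $L$.
\end{definition}

\begin{lemma}\label{generic}
Non-resonant complex structures exist.
\end{lemma}

\begin{proof}
Only countably many $\R$-linear forms $\ell:V\to\C$ satisfy $e^{\ell}=\chi\bar\psi$ on a subgroup of finite index for some weights $\chi,\psi$.
By taking the space of $(1,0)$-forms, we identify the set of complex structures on $V$ with a non-empty open subset of the Grassmannian of $k$-planes in $V_{\C}^{\ast}={\rm Hom}_{\R}(V,\C)$.
The $k$-planes containing a given $\ell\neq0$ form a proper closed subvariety.
The lemma follows from Baire's theorem.
\end{proof}

Constant forms on $V$ and $\varphi(L)$-invariant elements of $C\otimes\overline{C}$ pull back to $\Gamma$-invariant forms on $N\times V$.
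Thus we have a finite-dimensional double subcomplex
\[
D=\bigwedge V_{\C}^{\ast}\otimes(C\otimes\overline{C})^{L}
=\bigwedge V_{\C}^{\ast}\otimes\bigoplus_{\chi\bar\psi=1}C_{\chi}\otimes\overline{C_{\psi}}\ \subset\ A^{\ast,\ast}(X),
\]
in which both differentials vanish on $\bigwedge V_{\C}^{\ast}$.

\begin{proposition}\label{model}
If $J$ is non-resonant, then the inclusion $D\subset A^{\ast,\ast}(X)$ induces isomorphisms on $\partial$-cohomology and on $\bar\partial$-cohomology.
\end{proposition}

\begin{proof}
Since $D$ is stable under complex conjugation, it suffices to treat $\bar\partial$.
Let $\mathcal{A}_{X}$ be the sheaf of smooth forms on $X$.
For a small polydisc $U\subset B$, a lift of $U$ to $V$ identifies $\pi^{-1}(U)$ with $F\times U$.
The subspaces
\[
A^{\ast,\ast}(U)\otimes C\otimes\overline{C}\subset A^{\ast,\ast}(F\times U)
\]
do not depend on the lifts, and they define a subsheaf $\mathcal{E}\subset\pi_{\ast}\mathcal{A}_{X}$ which is stable under $\bar\partial$.

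By Sakane's theorem \cite[Theorem 1]{Sa}, the inclusion $C\otimes\overline{C}\subset A^{\ast,\ast}(F)$ induces an isomorphism on $\bar\partial$-cohomology.
Since $U$ is Stein and $F$ is compact, the K\"unneth formula \cite{Kau} gives
\[
H^{p,q}_{\bar\partial}(F\times U)=\bigoplus_{i}\Omega^{i}(U)\otimes H^{p-i,q}_{\bar\partial}(F).
\]
Hence $\mathcal{E}\subset\pi_{\ast}\mathcal{A}_{X}$ is a quasi-isomorphism for $\bar\partial$.
Both sides are bounded complexes of fine sheaves on $B$, so $\mathcal{E}(B)$ computes the Dolbeault cohomology of $X$.

For a character $\eta$ of $L$, let $M_{\eta}$ be the flat line bundle on $B$ whose sections are the functions $f$ on $V$ with $f(v+l)=\eta(l)^{-1}f(v)$.
As a $\bar\partial$-complex,
\[
\mathcal{E}(B)=\bigoplus_{\chi,\psi}A^{\ast,\ast}(B,M_{\chi\bar\psi})\otimes C_{\chi}\otimes\overline{C_{\psi}} .
\]
Suppose that $M_{\chi\bar\psi}$ has a nowhere vanishing holomorphic section $f$.
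Then $df/f$ is a holomorphic $1$-form on $B$, so $f$ is a constant multiple of $e^{-\ell}$ for a $\C$-linear form $\ell$.
It follows that $\chi\bar\psi=e^{\ell}$ on $L$.
Since $J$ is non-resonant, we get $\ell=0$ and $\chi\bar\psi=1$.

Therefore, if $\chi\bar\psi\neq1$, then $M_{\chi\bar\psi}$ is a non-trivial element of ${\rm Pic}^{0}(B)$.
All cohomology groups of such a line bundle on a complex torus vanish (see \cite[Section 3.5]{BL}), and the bundles $\Omega^{i}_{B}$ are trivial.
So the corresponding summand is $\bar\partial$-acyclic.
If $\chi\bar\psi=1$, then the cohomology of $A^{\ast,\ast}(B)$ is $\bigwedge V_{\C}^{\ast}$.
This proves the proposition.
\end{proof}

Proposition \ref{model} and Lemmas \ref{transfer} and \ref{tensor} give the following criterion.

\begin{theorem}\label{crit}
Under Assumption \ref{ass}, suppose that $J$ is non-resonant.
Then the following conditions are equivalent.
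\begin{enumerate}
\item $X$ satisfies the $\ddb$-lemma.
\item $(C\otimes\overline{C})^{L}$ satisfies the $\ddb$-lemma.
\item For all weights $\chi,\psi$ with $\chi\bar\psi=1$, the complexes $C_{\chi}$ and $C_{\psi}$ either both have zero differential or are both acyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{critcover}
Suppose that $J$ is non-resonant and that $(C\otimes\overline{C})^{L'}$ satisfies the $\ddb$-lemma for every subgroup $L'$ of finite index in $L$.
Then $X$ satisfies the $\ddb$-lemma on finite covers.
\end{corollary}

\begin{proof}
A subgroup of finite index in $\Gamma$ contains a normal subgroup $\Gamma_{0}$ of finite index.
Put $\Lambda'=\Lambda\cap\Gamma_{0}$ and $L'=L\cap\Gamma_{0}$.
Then $\Lambda'$ and $L'$ satisfy Assumption \ref{ass}, and $J$ is non-resonant for them too.
By Theorem \ref{crit}, $(\Lambda'\rtimes L')\backslash G$ satisfies the $\ddb$-lemma.
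This manifold covers the given finite cover of $X$, so Lemma \ref{cover} applies.
\end{proof}

\section{Weights of unitriangular groups}

Let $U_{n}$ be the group of upper triangular unipotent $n\times n$ matrices, and let $W$ be the complex of left-invariant holomorphic forms on $U_{n}(\C)$.
Put $\Delta=\{(i,j)\mid 1\le i<j\le n\}$.
Then $W$ is the exterior algebra on generators $x_{ij}$, $(i,j)\in\Delta$, with
\[
dx_{ij}=-\sum_{i<r<j}x_{ir}\wedge x_{rj}.
\]
Let $\varepsilon_{1},\dots,\varepsilon_{n}$ be the standard basis of the character group $\Z^{n}$ of the diagonal torus of $GL_{n}$.
This torus acts on $U_{n}(\C)$ by conjugation and on $W$ by pull-back.
For $S\subset\Delta$, the monomial $x_{S}=\bigwedge_{(i,j)\in S}x_{ij}$ has weight
\[
\wt(S)=\sum_{(i,j)\in S}(\varepsilon_{i}-\varepsilon_{j}).
\]
For a permutation $w\in\mathfrak{S}_{n}$, let $S_{w}=\{(i,j)\in\Delta\mid w(i)>w(j)\}$ and ${\rm inv}(w)=|S_{w}|$.
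We have $S_{1}=\emptyset$, and $S_{w_{0}}=\Delta$ for the order-reversing permutation $w_{0}$.

\begin{theorem}[{Kostant \cite[Section 5]{Ko}}]\label{kostant}
The monomials $x_{S_{w}}$, $w\in\mathfrak{S}_{n}$, are closed, and their classes form a basis of $H^{\ast}(W)$.
Moreover, $S_{w}$ is the only subset of $\Delta$ of weight $\wt(S_{w})$.
\end{theorem}

Thus a weight space of $W$ for the diagonal torus is either acyclic or spanned by a single $x_{S_{w}}$.
For a subtorus $T$ of the diagonal torus, with character group $X^{\ast}(T)$, we write $W=\bigoplus_{\lambda\in X^{\ast}(T)}W_{\lambda}$ for the decomposition into weight subcomplexes.

\begin{definition}
$T$ is \emph{admissible} if $\dim T>0$ and every $W_{\lambda}$ is acyclic or has zero differential.
\end{definition}

To obtain a trivial canonical bundle we need an admissible torus which acts trivially on $x_{\Delta}$.
Put
\[
\delta=\wt(\Delta)=\sum_{i=1}^{n}(n+1-2i)\varepsilon_{i}.
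\]
If $n$ is even, the coefficient of $\varepsilon_{n/2}$ is $1$.
Hence $T_{n}=\ker\delta$ is a torus of dimension $n-1$, split over $\Z$, with $X^{\ast}(T_{n})=\Z^{n}/\Z\delta$.

\begin{lemma}\label{adm}
Let $n$ be even.
Then $T_{n}$ is admissible.
Its weight spaces which are not acyclic are $W_{0}=\langle1,x_{\Delta}\rangle$ and the lines $\langle x_{S_{w}}\rangle$ for $w\neq1,w_{0}$.
\end{lemma}

\begin{proof}
For the standard inner product we have $(\varepsilon_{i}-\varepsilon_{j},\delta)=2(j-i)>0$ for $(i,j)\in\Delta$.
Hence $0\le(\wt(S),\delta)\le(\delta,\delta)$, with equality on the left only for $S=\emptyset$ and on the right only for $S=\Delta$.
So $\wt(S)-\wt(S')$ is a non-zero multiple of $\delta$ only if $\{S,S'\}=\{\emptyset,\Delta\}$.
Therefore the weight spaces of $T_{n}$ are those of the diagonal torus, except that $\langle1\rangle$ and $\langle x_{\Delta}\rangle$ are merged.
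The lemma now follows from Theorem \ref{kostant}.
\end{proof}

\section{Multiplicative relations among conjugates of units}\label{units}

Let $K_{0}\subset\C$ be a finite Galois extension of $\Q$.

\begin{lemma}\label{quartic}
There is a monic quartic $f\in\Z[x]$ without real roots whose Galois group over $K_{0}$ is $\mathfrak{S}_{4}$.
\end{lemma}

\begin{proof}
Choose distinct primes $p_{1},p_{2}$ which split completely in $K_{0}$.
Choose a monic quartic $f\in\Z[x]$ which is irreducible modulo $p_{1}$ and is the product of a linear factor and an irreducible cubic modulo $p_{2}$.
After adding a large multiple of $p_{1}p_{2}$ to $f$, we may assume that $f>0$ on $\R$.
The primes of $K_{0}$ over $p_{i}$ have residue field $\mathbb{F}_{p_{i}}$.
So by Dedekind's theorem the Galois group of $f$ over $K_{0}$ contains a $4$-cycle and a $3$-cycle.
Its order is divisible by $12$ and it contains an odd permutation, hence it is $\mathfrak{S}_{4}$.
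\end{proof}

Fix such an $f$ and number its roots so that $r_{2}=\bar r_{1}$ and $r_{4}=\bar r_{3}$.
Put $K=K_{0}(r_{1})$, and let $\Sigma$ be the set of embeddings $K\to\C$.
An embedding is determined by its restriction to $K_{0}$ and by the image of $r_{1}$, and all pairs occur.
Thus the restriction map $\Sigma\to\Gal(K_{0}/\Q)$ has fibres of cardinality four.
We call them simply \emph{the fibres}.
The field $K$ is totally imaginary, and the set
\[
\Phi=\{\sigma\in\Sigma\mid\sigma(r_{1})\in\{r_{1},r_{3}\}\}
\]
contains exactly one embedding from each complex conjugate pair.
By construction,
\begin{equation}\label{mixed}
\text{every fibre meets both $\Phi$ and $\Sigma\setminus\Phi$.}
\end{equation}

The next statement is related to the description of the Zariski closure of the unit group in \cite[Chapter II]{Ser}.
We prove it directly.

\begin{proposition}\label{rel}
Let $(m_{\sigma})\in\Z^{\Sigma}$.
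Suppose that $\prod_{\sigma\in\Sigma}\sigma(u)^{m_{\sigma}}=1$ for all $u$ in a subgroup of finite index in $\OO_{K}^{\times}$.
Then $\sigma\mapsto m_{\sigma}$ is constant on each fibre.
\end{proposition}

\begin{proof}
Let $R\subset\Q^{\Sigma}$ be the $\Q$-span of the integral vectors $(n_{\sigma})$ such that $\prod\sigma(u)^{n_{\sigma}}=1$ for all $u\in\OO_{K}^{\times}$.
Multiplying $m=(m_{\sigma})$ by the index of the subgroup, we see that $m\in R$.

Let $M=K_{0}(r_{1},\dots,r_{4})$.
This field is Galois over $\Q$.
The group $\Gal(M/\Q)$ acts on $\Sigma$ by composition, permutes the fibres and preserves $R$.
Its subgroup $\Gal(M/K_{0})=\mathfrak{S}_{4}$ acts on each fibre as it acts on the roots.
Let $R^{0}\subset R$ be the subspace of vectors whose sum over each fibre is zero.
It is also stable under $\Gal(M/\Q)$.
The difference between $m$ and its average over $\mathfrak{S}_{4}$ lies in $R^{0}$.
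So it suffices to show that $R^{0}=0$.

Let $c\in\Gal(M/\Q)$ be complex conjugation, and let $y\in R^{0}$.
We have $\sum_{\sigma}y_{\sigma}\log|\sigma(u)|=0$ for all units $u$.
By Dirichlet's unit theorem, $y_{\sigma}+y_{c\sigma}$ does not depend on $\sigma$.
Since $\sum_{\sigma}y_{\sigma}=0$, this constant is zero.
Thus $c$ acts on $R^{0}$ as $-1$.
It follows that $gcg^{-1}c$ acts trivially on $R^{0}$ for every $g\in\Gal(M/K_{0})$.

These elements lie in $\Gal(M/K_{0})$.
Since $c$ permutes the roots as $(12)(34)$, they include $(14)(23)$ and $(13)(24)$, which generate a transitive subgroup of $\mathfrak{S}_{4}$.
Hence every $y\in R^{0}$ is constant on each fibre, and so $y=0$.
\end{proof}

For a subtorus $T$ of the diagonal torus, $T(\OO_{K})$ denotes the group of matrices in $T$ whose diagonal entries are units of $K$.

\begin{corollary}\label{reltorus}
Let $(\lambda_{\sigma})\in X^{\ast}(T)^{\Sigma}$.
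Suppose that $\prod_{\sigma\in\Sigma}\sigma(\lambda_{\sigma}(a))=1$ for all $a$ in a subgroup $A'$ of finite index in $T(\OO_{K})$.
Then $\sigma\mapsto\lambda_{\sigma}$ is constant on each fibre.
\end{corollary}

\begin{proof}
Let $\nu$ be a cocharacter of $T$.
The units $u$ with $\nu(u)\in A'$ form a subgroup of finite index.
By Proposition \ref{rel}, $\langle\lambda_{\sigma},\nu\rangle$ is constant on each fibre.
This holds for all $\nu$, and cocharacters separate characters.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Let $K$ and $\Phi$ be as in Section \ref{units}, and let $T\subset GL_{n}$ be an admissible torus.
Put $N=\prod_{\sigma\in\Phi}U_{n}(\C)$.
Since $\OO_{K}$ is a lattice in $\C^{\Phi}$, the map $g\mapsto(\sigma(g))_{\sigma\in\Phi}$ embeds $\Lambda=U_{n}(\OO_{K})$ as a lattice in $N$.

Let $A$ be a torsion-free subgroup of finite index in $T(\OO_{K})$.
It has positive rank.
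Let $L=A\times\Z^{e}$, where $e\in\{0,1\}$ is chosen so that the rank of $L$ is even, and let $V=L\otimes\R$.
By choosing logarithms of the images of a basis, we extend the homomorphism
\[
L\to T(\C)^{\Phi},\qquad (a,j)\mapsto(\sigma(a))_{\sigma\in\Phi},
\]
to a continuous homomorphism $V\to T(\C)^{\Phi}$.
Let $\varphi$ be the resulting action of $V$ on $N$ by conjugation.
Then Assumption \ref{ass} holds.
We choose a non-resonant $J$ by Lemma \ref{generic}, and denote the resulting complex solvmanifold by $X(K,T)$.

\begin{proposition}\label{key}
$X(K,T)$ satisfies the $\ddb$-lemma on finite covers.
\end{proposition}

\begin{proof}
We have $C=\bigotimes_{\sigma\in\Phi}W$.
For $\underline{\lambda}=(\lambda_{\sigma})\in X^{\ast}(T)^{\Sigma}$, put
\[
Q_{1}(\underline{\lambda})=\bigotimes_{\sigma\in\Phi}W_{\lambda_{\sigma}},\qquad
Q_{2}(\underline{\lambda})=\bigotimes_{\sigma\in\Phi}\overline{W_{\lambda_{\bar\sigma}}},
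\]
where $\bar\sigma$ is the complex conjugate of $\sigma$.
Then we have a decomposition of double complexes
\[
C\otimes\overline{C}=\bigoplus_{\underline{\lambda}}Q_{1}(\underline{\lambda})\otimes Q_{2}(\underline{\lambda}).
\]
An element $(a,j)\in L$ acts on the summand indexed by $\underline{\lambda}$ as the scalar $\prod_{\sigma\in\Sigma}\sigma(\lambda_{\sigma}(a))$.

Let $L'$ be a subgroup of finite index in $L$.
Its image in $T(\OO_{K})$ has finite index.
By Corollary \ref{reltorus}, $(C\otimes\overline{C})^{L'}$ is a direct sum of summands for which $\underline{\lambda}$ is constant on each fibre.
Consider a non-zero summand of this kind.

If all the $W_{\lambda_{\sigma}}$ have zero differential, then so do $Q_{1}(\underline{\lambda})$ and $Q_{2}(\underline{\lambda})$.
Otherwise, since $T$ is admissible, $W_{\lambda_{\sigma}}$ is acyclic for some $\sigma\in\Sigma$.
By \eqref{mixed}, the fibre of $\sigma$ contains embeddings $\sigma_{1}\in\Phi$ and $\sigma_{2}\notin\Phi$, and $\lambda_{\sigma_{1}}=\lambda_{\sigma_{2}}=\lambda_{\sigma}$.
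So each of $Q_{1}(\underline{\lambda})$ and $Q_{2}(\underline{\lambda})$ has an acyclic tensor factor, and hence both are acyclic.

In either case the summand satisfies the $\ddb$-lemma by Lemma \ref{tensor}.
The proposition follows from Corollary \ref{critcover}.
\end{proof}

\begin{lemma}\label{embed}
Let $P$ be a polycyclic-by-finite group.
There are a subgroup $P_{0}$ of finite index in $P$ and a finite Galois extension $K_{0}$ of $\Q$ such that $P_{0}$ embeds in $U_{n}(\OO_{K_{0}})\rtimes T_{n}(\OO_{K_{0}})$ for every sufficiently large even $n$.
\end{lemma}

\begin{proof}
By the Auslander--Swan theorem, $P$ embeds in some $GL_{m}(\Z)$ (see \cite[Chapter 5]{Seg}).
The identity component of its Zariski closure is solvable.
By the Lie--Kolchin theorem over $\overline{\Q}$, a subgroup $P_{0}$ of finite index is conjugate to a group of upper triangular matrices over a number field $K_{0}$, which we may take to be Galois over $\Q$.

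The diagonal entries are eigenvalues of elements of $GL_{m}(\Z)$, so they are units.
Conjugation by $\diag(q^{m},q^{m-1},\dots,q)$ multiplies the $(i,j)$ entry by $q^{j-i}$.
For a suitable integer $q$, it makes all entries of a finite generating set of $P_{0}$ integral.
The inverses of the generators are then integral too, because their determinants are units.
So we may assume that $P_{0}$ consists of upper triangular matrices in $GL_{m}(\OO_{K_{0}})$.
By adding an identity block, we may replace $m$ by any larger integer.

Put $n=2m$.
For $g=(g_{ij})\in P_{0}$, let $\iota(g)\in GL_{n}(\OO_{K_{0}})$ be the block diagonal matrix with blocks $g$ and $\diag(g_{mm},\dots,g_{11})$.
Then $\iota$ is an injective homomorphism.
The diagonal entries $d_{1},\dots,d_{n}$ of $\iota(g)$ satisfy $d_{i}=d_{n+1-i}$, so $\prod_{i}d_{i}^{\,n+1-2i}=1$.
Hence the diagonal part of $\iota(g)$ lies in $T_{n}(\OO_{K_{0}})$.
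\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P_{0}$, $K_{0}$ and an even $n\ge2^{s}$ as in Lemma \ref{embed}.
Construct $K\supset K_{0}$ as in Section \ref{units}.
By Lemma \ref{adm} we can form $X=X(K,T_{n})=\Gamma\backslash G$.
Property (1) is Proposition \ref{key}.

Since $V$ acts on $N$ through $T_{n}(\C)^{\Phi}$, it fixes the form $x_{\Delta}$ on each factor of $N$.
The product of these forms with a constant holomorphic volume form on $V$ is a left-invariant holomorphic volume form on $G$.
This gives (2).

The group $\Gamma$ contains $U_{n}(\OO_{K})\rtimes A$, which has finite index in $U_{n}(\OO_{K})\rtimes T_{n}(\OO_{K})$.
So (3) follows from Lemma \ref{embed}.

A subgroup of finite index in $\Gamma$ contains a subgroup of finite index in $U_{n}(\Z)$.
The latter is Zariski dense in $U_{n}$, whose derived length is $\lceil\log_{2}n\rceil\ge s$.
This gives (4).
\end{proof}

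\section{Examples}\label{ex}

Let $K_{0}=\Q$ and $f=x^{4}+x+1$.
This polynomial has no real roots and is irreducible modulo $2$.
Modulo $3$ it is the product of $x-1$ and the irreducible cubic $x^{3}+x^{2}+x+2$.
So it is as in Lemma \ref{quartic}.
The field $K$ has degree $4$, its unit group has rank $1$, and $|\Phi|=2$.

There is now only one fibre, and every unit of $K$ has norm $1$.
Hence, for every $L'$ of finite index in $L$, the $L'$-invariant summands in the proof of Proposition \ref{key} are exactly those with $\underline{\lambda}$ constant.
Write $p_{\lambda}(t)=\sum_{i}\dim H^{i}(W_{\lambda})\,t^{i}$.
By Proposition \ref{model}, the Hodge polynomial of $X(K,T)$ is
\begin{equation}\label{hodge}
\sum_{i,j}h^{i,j}x^{i}y^{j}=(1+x)^{k}(1+y)^{k}\sum_{\lambda}p_{\lambda}(x)^{2}p_{\lambda}(y)^{2},
\end{equation}
where $k=\lceil\dim T/2\rceil$.
The same formula holds for the covers $(\Lambda'\rtimes L')\backslash G$.
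By Lemma \ref{cover}, it therefore holds for every finite cover.
Below we put $z=x^{2}y^{2}$.

First take $n=3$ and $T=\{\diag(d_{1},d_{2},1)\}$.
The weight spaces of $W$ are the acyclic complex $\langle x_{13},\,x_{12}\wedge x_{23}\rangle$ and the six lines spanned by the closed forms
\[
1,\quad x_{12},\quad x_{23},\quad x_{12}\wedge x_{13},\quad x_{13}\wedge x_{23},\quad x_{12}\wedge x_{13}\wedge x_{23}.
\]
So $T$ is admissible.
The manifold $X(K,T)$ has complex dimension $7$.
It fibres over an elliptic curve, the fibre being a quotient of the product of two complex Heisenberg groups.
Its Hodge polynomial is
\[
(1+x)(1+y)(1+2z+2z^{2}+z^{3}).
\]
Its fundamental group is not virtually meta-abelian.
Indeed, the commutator subgroup of any subgroup of finite index contains non-trivial elementary matrices in the positions $(1,2)$ and $(2,3)$, and these do not commute.
So this example already answers the first question of Problem \ref{prob}.

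Next let $n\ge4$ be even and put $m=n(n-1)/2$.
The manifold $X_{n}=X(K,T_{n})$ has complex dimension $n^{2}-n/2$ and trivial canonical bundle.
By \eqref{hodge} and Lemma \ref{adm}, its Hodge polynomial is
\[
(1+x)^{n/2}(1+y)^{n/2}\Bigl((1+x^{m})^{2}(1+y^{m})^{2}+\sum_{w\neq1,w_{0}}z^{{\rm inv}(w)}\Bigr).
\]
For example, $X_{4}$ has dimension $14$ and Hodge polynomial
\[
(1+x)^{2}(1+y)^{2}\bigl((1+x^{6})^{2}(1+y^{6})^{2}+3z+5z^{2}+6z^{3}+5z^{4}+3z^{5}\bigr).
\]
Since $h^{1,0}(X_{n})=n/2$ and the fibres of $\pi$ are connected, $\pi:X_{n}\to B$ is the Albanese map.
Its fibre is a nilmanifold of step $n-1$, which does not satisfy the $\ddb$-lemma by Theorem \ref{has}.
The failure of the $\ddb$-lemma to pass to submanifolds is already known (\cite{LR}).
The manifolds $X_{n}$ show that it can fail for the Albanese fibres, even when the canonical bundle is trivial and the $\ddb$-lemma holds on all finite covers.

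\end{document}
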